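\documentclass[aps,prx,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gm}{\gamma_{\max}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{Exact superadiabatic cooling and heating of an oscillator network from a single site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engineered position dephasing connects thermal states of a trapped particle in a finite time $t_f$. With a nonnegative rate, however, it can only raise the entropy, and the original protocols need a peak rate proportional to $1/t_f$. We overcome both restrictions. We consider $N$ coupled oscillators, one of which has a tunable frequency, is monitored in position with finite efficiency, and is subject to a feedback force. We show that exact preparation of a Gaussian state, such as a thermal or generalized Gibbs state, is governed by one inequality per symplectic eigenvalue. When these hold, the state can be prepared in any time, with an arbitrarily weak measurement and without inverting the trap. No adaptive strategy can cross them. For one oscillator with a bounded frequency, we prove that the least possible peak rate is of order $e^{-\lambda t_f}$ and determine $\lambda$.
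\end{abstract}
\maketitle

Preparing a mixed state of prescribed temperature is a basic step in quantum simulation and in the operation of quantum heat engines. Relaxation in a bath achieves it only asymptotically. Shortcuts to adiabaticity (STA) reach a target in finite time \cite{Review,Chen10}, but in an isolated system they leave the spectrum of the density matrix unchanged. A shortcut that changes the entropy must involve an open dynamics.

Several such shortcuts are known for a single oscillator. One can drive it in contact with a bath \cite{Dann19}, design a master equation around a chosen trajectory \cite{Alipour20,Dupays21}, or heat it from the ground state with an auxiliary oscillator \cite{Hari25}. Relaxation times in a lossy channel have been optimized, also for many modes, assuming that Gaussian unitaries are instantaneous \cite{Carlini14,Shackerley17}. The scheme of Dupays, Egusquiza, del Campo and Chenu \cite{Dupays20} stands out because it is exact and uses only the trap frequency and a position dephasing rate $\gamma_t$. It has four limitations. Lowering the entropy requires $\gamma_t<0$, which neither white noise nor a measurement provides. Fast protocols invert the trap. The peak rate $\gm$, proposed there as the cost, falls only as $1/t_f$. Finally, interacting systems and generalized Gibbs states were left open.

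Measurement-based feedback does lower the entropy \cite{Doherty99,Wiseman,Magrini21}, but its theory mostly concerns steady states \cite{Bao21,Rouillard22,DeSousa24}. On the unitary side, Genoni \emph{et al.} proved that an oscillator chain is controllable through two local controls, by a recurrence argument that gives no bound on the time \cite{Genoni12}. Agrachev, Kazandjian and Pozzoli proved controllability in arbitrarily short times for a single oscillator whose squared frequency can take either sign \cite{Agrachev25}.

Here we remove the four limitations for harmonically interacting systems. Theorem 1 identifies the Gaussian states of a network that can be prepared exactly from one site, in any time and with $\gamma_t\geq0$. Theorem 2 gives the optimal cost for one oscillator up to a constant factor. To our knowledge both are new, as is the short-time control of a whole network by stiffening one trap, on which the first relies.

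{\it Model.---}
We set $\hbar=m=1$ and take
\begin{equation}\label{H}
\hat H_t=\frac12\sum_{j=1}^N\hat p_j^2+\frac12\sum_{i,j=1}^N K_{ij}\hat x_i\hat x_j+\frac{u_t}{2}\hat x_1^2-F_t\hat x_1 ,
\end{equation}
with a fixed matrix $K>0$. We assume that the vectors $e_1,Ke_1,\dots,K^{N-1}e_1$ span $\mathbb R^N$, where $e_1=(1,0,\dots,0)^\T$. This holds for any open chain with nonzero nearest-neighbor couplings, addressed at one end. If it fails, some normal mode has a node at site 1 and cannot be influenced at all.

The position $\hat x_1$ is monitored with strength $\gamma_t\geq0$ and efficiency $\eta\in[0,1]$. The state conditioned on the record obeys \cite{Doherty99,Wiseman}
\begin{align}\label{SME}
d\rho^c={}&-i[\hat H_t,\rho^c]dt-\gamma_t[\hat x_1,[\hat x_1,\rho^c]]dt\nonumber\\
&+\sqrt{2\eta\gamma_t}\,\big(\{\hat x_1,\rho^c\}-2\langle\hat x_1\rangle\rho^c\big)dW_t .
\end{align}
A \emph{protocol} specifies $u_t$, $\gamma_t$ and $F_t$, which are bounded on each run and may depend in any way on the past record. For $\eta=0$ there is no record and the controls are deterministic. The prepared state is the average $\E\rho^c_{t_f}$ over all runs, with no postselection. The model of Ref.~\cite{Dupays20} is the case $N=1$, $\eta=0$, $F_t=0$.

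Write $\hat r=(\hat x_1,\dots,\hat x_N,\hat p_1,\dots,\hat p_N)^\T$, with $[\hat r_i,\hat r_j]=iJ_{ij}$. Define vectors $c$ and $b=-Jc$ by $\hat x_1=c^\T\hat r$ and $\hat p_1=b^\T\hat r$. A Gaussian initial state remains conditionally Gaussian, with mean $\mu$ and symmetrized covariance $V$ satisfying \cite{Doherty99,Wiseman}
\begin{subequations}
\begin{align}
d\mu&=(A_u\mu+F_tb)\,dt+\sqrt{8\eta\gamma_t}\,Vc\,dW_t,\label{mean}\\
\dot V&=A_uV+VA_u^\T+2\gamma_tbb^\T-8\eta\gamma_tVcc^\T V.\label{ric}
\end{align}
\end{subequations}
Here $A_u=A_0-u_tbc^\T$ and $A_0=\big(\begin{smallmatrix}0&I\\-K&0\end{smallmatrix}\big)$. Our assumption on $K$ is equivalent to the Kalman condition that the vectors $A_0^kb$ span $\mathbb R^{2N}$.

By Williamson's theorem, a symplectic congruence brings $V$ to the form $\mathrm{diag}(\nu,\nu)$, with symplectic eigenvalues $\frac12\leq\nu_1\leq\dots\leq\nu_N$. For a generalized Gibbs state $\propto\exp(-\sum_j\beta_j\omega_j\hat n_j)$ of the normal modes, these are the numbers $\frac12\coth(\beta_j\omega_j/2)$ arranged in increasing order. We define
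\begin{equation}
\nu_*=\frac{1}{2\sqrt\eta},
\end{equation}
with $\nu_*=\infty$ for $\eta=0$. The occupation $\nu_*-\frac12$ is the familiar steady-state limit of feedback cooling \cite{Doherty99,Magrini21}.

{\it Engineering of cooling with a positive rate.---}
The mechanism is explicit for $N=1$, where $\omega_t^2=K+u_t$ and $\nu^2=\det V$. Equation (\ref{ric}) gives
\begin{subequations}
\begin{align}
\dot V_{xx}&=2V_{xp}-8\eta\gamma_tV_{xx}^2,\\
\dot V_{xp}&=V_{pp}-\omega_t^2V_{xx}-8\eta\gamma_tV_{xx}V_{xp},\\
\tfrac{d}{dt}\nu^2&=2\gamma_tV_{xx}(1-4\eta\nu^2).\label{det}
\end{align}
\end{subequations}
Put $V_{xx}=\sigma_t^2$ and $V_{xp}=\Omega_t\sigma_t^2$, so that $V_{pp}=\nu_t^2/\sigma_t^2+\Omega_t^2\sigma_t^2$. Solving for the controls yields
\begin{subequations}\label{controls}
\begin{align}
\gamma_t&=\frac{\nu_t\dot\nu_t}{\sigma_t^2(1-4\eta\nu_t^2)},\qquad
\Omega_t=\frac{\dot\sigma_t}{\sigma_t}+4\eta\gamma_t\sigma_t^2,\\
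\omega_t^2&=\frac{\nu_t^2}{\sigma_t^4}-\Omega_t^2-\dot\Omega_t .
\end{align}
\end{subequations}
For $\eta=0$ these are the controls of Ref.~\cite{Dupays20}. For $\eta>0$, the denominator of $\gamma_t$ is negative when $\nu_t>\nu_*$, so a \emph{decreasing} $\nu_t$ calls for a \emph{positive} rate.

Given thermal states with $\nu_0>\nu_f>\nu_*$, choose a smooth nonincreasing $\nu_t$ and a smooth $\sigma_t>0$. Take both constant near $t=0$ and for $t\geq t_m$, where $t_m<t_f$, with the thermal values $\sigma_{0/f}^2=\nu_{0/f}/\omega_{0/f}$. At time $t_m$ the covariance has reached its target and the measurement is off. The mean is random but known from the record. Let $y_t$ be the mean position that would follow in the absence of a force, and let $\chi_t$ be a smooth step from 1 to 0 inside $(t_m,t_f)$. The force
\begin{equation}\label{force}
F_t=\ddot\chi_ty_t+2\dot\chi_t\dot y_t
\end{equation}
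produces $\langle\hat x\rangle=\chi_ty_t$. Every run therefore ends in exactly the same colder thermal state.

{\it Characterization of the reachable states.---}
In a network, the same three scalar controls have to fix all $N(2N+1)$ entries of $V$. The only obstruction turns out to be the symplectic spectrum.

\medskip\noindent
{\bf Theorem 1.} \emph{Let the initial and target states be Gaussian, with zero means, covariances $V_0$ and $V_f$, and ordered symplectic eigenvalues $\nu_j^0$ and $\nu_j^f$.}

\emph{(a) Suppose that}
\begin{equation}\label{cond}
\nu_j^f>\min(\nu_j^0,\nu_*)\qquad\text{for } j=1,\dots,N .
\end{equation}
\emph{For every $t_f>0$ and $\gm>0$, the target is prepared exactly by smooth controls that vanish near $0$ and $t_f$ and satisfy $u_t\geq0$ and $0\leq\gamma_t\leq\gm$. Only $F_t$ depends on the record, and $F_t=0$ if $\eta=0$.}

\emph{(b) Under the same condition, fix any $u_{\max}>0$. The target is prepared exactly with a piecewise constant $u_t\in[0,u_{\max}]$ in a time $O(\ln(1/\gm))$ as $\gm\to0$.}

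\emph{(c) Conversely, if any protocol prepares the target, then $\nu_j^f\geq\min(\nu_j^0,\nu_*)$ for all $j$. Unless $\gamma_t$ vanishes identically, the inequality is strict whenever $\nu_j^0\neq\nu_*$.}
\medskip

The proof has three parts. We show in App.~\ref{appA} that a pulse $u_t\geq0$ of any duration realizes any symplectic transformation of the whole network. This also settles the unitary case $\nu^f=\nu^0$. In App.~\ref{appB} we use these pulses to bring any chosen quadrature, strongly amplified, to site 1. A first series of measurements takes every mode below its target occupation, a force removes the mean, and a series of unread measurements adds exactly the missing covariance. The converse is proved in App.~\ref{appC}.

Since $u_t\geq0$, the trap is never weaker than at the start. If the target refers to a different matrix $K_f$, one can append any ramp from $K$ to $K_f$. The ramp is a known symplectic map, so it is compensated in advance and does not alter condition (\ref{cond}).

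For thermal states of a fixed network, with highest normal frequency $\omega_{\max}$, the theorem reads as follows. Heating is always possible by dephasing alone. Cooling to an inverse temperature $\beta_f>\beta_0$ is possible if and only if
\begin{equation}
\tanh(\beta_f\omega_{\max}/2)<\sqrt\eta .
\end{equation}
With an ideal detector, every positive temperature is thus reached exactly in any time, while the ground state is never reached from a thermal state. Generalized Gibbs states are covered in the same way, including targets in which some modes are heated and others cooled.

{\it Superadiabatic protocols of least cost.---}
Theorem 1(a) shows that $\gm$ has no positive lower bound unless the frequency is limited. We therefore return to $N=1$ and impose $0<\omega_-\leq\omega_t\leq\omega_+$, with $\omega_-<\omega_+$. The initial and final states are thermal, with frequencies in this interval. We treat \emph{heating}, with $\nu_f>\nu_0$ and $\eta=0$ as in Ref.~\cite{Dupays20}, and \emph{cooling}, with $\nu_0>\nu_f>\nu_*$ and arbitrary feedback. Heating is defined without feedback because a random force would itself be a source of dephasing. Let $\Gamma(t_f)$ be the infimum of $\gm$ over all protocols of duration $t_f$ that prepare the target.

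\medskip\noindent
{\bf Theorem 2.} \emph{Let $\lambda$ be the unique positive root of}
\begin{equation}\label{lambda}
\frac12\ln\frac{\lambda^2+\omega_+^2}{\lambda^2+\omega_-^2}=\lambda(\tau_-+\tau_+),
\end{equation}
\emph{where}
\begin{equation}\label{taus}
\tau_-=\frac{\arctan(\omega_-/\lambda)}{\omega_-},\quad
\tau_+=\frac{\pi-\arctan(\omega_+/\lambda)}{\omega_+}.
\end{equation}
\emph{For both heating and cooling there are constants $C_\pm>0$, independent of $t_f$, such that}
\begin{equation}\label{cost}
C_-e^{-\lambda t_f}\leq\Gamma(t_f)\leq C_+e^{-\lambda t_f}.
\end{equation}
\emph{The lower bound holds for all $t_f$, and the upper bound for all sufficiently large $t_f$.}
\medskip

Equivalently, the shortest preparation time is $\lambda^{-1}\ln(1/\gm)+O(1)$ as $\gm\to0$, compared with a time proportional to $1/\gm$ in Ref.~\cite{Dupays20}. The logarithm in Theorem 1(b) is therefore optimal already for one oscillator. Any interval of nonzero width gives the exponential gain, with $\lambda\simeq(\omega_+-\omega_-)/\pi$ for a narrow one.

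The protocol that attains the bound is given in App.~\ref{appD}. The frequency alternates between $\omega_-$ and $\omega_+$, with dwell times $\tau_-$ and $\tau_+$, for about half of the duration. The rate $\gamma_t$ is then switched on for at most half a trap period, and the expansion is reversed. For cooling, the force (\ref{force}) is applied last, and its variance stays bounded as $t_f$ grows.

Squeezing is a known way to amplify weak couplings \cite{Burd19,Arenz20}, and expansion followed by recompression has been proposed for levitated particles \cite{Weiss21}. The number $\lambda$ is the largest growth rate of a parametric oscillator, a known problem in optimal control \cite{Andresen11,Motta25}. What we add is that this rate fixes the optimal cost of exact thermalization, including for adaptive protocols.

The gain requires a wide wave packet. By Eq.~(\ref{det}), $\int\gamma_tV_{xx}dt$ cannot be smaller than a value set by the endpoints, so no protocol can keep both $\gm t_f$ and the width small. Anharmonicity and uncontrolled noise, which are outside our model, will limit the usable expansion. We also note that the network pulses come from an existence proof, and we have not optimized their amplitude or the dependence of the constants on $N$.

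To conclude, keeping the record of the measurement that generates the dephasing turns a shortcut for heating one oscillator into an exact method for cooling and heating a harmonic network from one site. The detector efficiency sets the reachable states, and for one oscillator the available range of frequencies sets the optimal cost. The sharp cost exponent for $N>1$ and the case of anharmonic interactions remain open.

\appendix
\onecolumngrid

\section{Gaussian unitaries from one trap frequency\label{appA}}

The propagator of a control $u$ is the solution of $\dot S_t=A_uS_t$ with $S_0=I$. We write $\Sp=\Sp(2N,\mathbb R)$ and $d=\dim\Sp=N(2N+1)$. We also fix vectors $w_1,\dots,w_d$ such that the matrices $w_kw_k^\T$ form a basis of the real symmetric $2N\times2N$ matrices.

\medskip\noindent
{\bf Lemma.} \emph{For every $S\in\Sp$ and $T>0$, some smooth $u\geq0$ with compact support in $(0,T)$ has $S_T=S$. For every $u_{\max}>0$, $S$ is also the propagator, at some time, of a piecewise constant $u$ with values in $\{0,u_{\max}\}$.}
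\medskip

We use the standard method of enlarging the set of available generators \cite{Sachkov}. Our treatment of a single mode parallels Ref.~\cite{Agrachev25}. The additional steps are the removal of negative $u$ and the propagation through the network.

\emph{Generators available in zero time.}
We identify a quadratic form $h=\frac12r^\T Gr$ with the matrix $JG$ and write $e^h=\exp(JG)$. Then $e^{h\circ g}=g^{-1}e^hg$ for $g\in\Sp$. Let $H$ be the form (\ref{H}) at $u=F=0$. Let $\mathcal P(T)$ be the closure of the set of propagators of piecewise constant controls $u\geq0$ of duration at most $T$.

The set $Z=\bigcap_{T>0}\mathcal P(T)$ is a closed semigroup containing $I$. By the Trotter formula,
\[
\mathcal W=\{h:\ e^{sh}\in Z\ \text{for all } s\geq0\}
\]
is a closed convex cone. The space $\fh=\mathcal W\cap(-\mathcal W)$ is the Lie algebra of the closed group $Z\cap Z^{-1}$, and is invariant under conjugation by that group. We shall use the rule
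\begin{equation}\label{rule}
g_n\in Z\cap Z^{-1},\quad h_n\in\fh,\quad \tau_n\to0^+,\quad \tau_n\,H\circ g_n+h_n\to h
\qquad\Longrightarrow\qquad h\in\mathcal W .
\end{equation}
Indeed, by the Trotter formula, $\exp[s(\tau_nH\circ g_n+h_n)]$ is a limit of products of elements of $Z$ and of free evolutions of total duration $s\tau_n$. It therefore lies in $\mathcal P(T)$ for every $T>s\tau_n$, and we let $n\to\infty$.

\emph{Kicks of both signs.}
Applying $u=2s/\tau$ for a time $\tau\to0$ shows that $x_1^2\in\mathcal W$. For the opposite sign, set $K_{11}+u=\Lambda^2$ for a time $\tau=(2\pi-s/\Lambda)/\Lambda$, with $\Lambda$ large. With $f=\sum_{j>1}K_{1j}x_j$, the equations of motion give
\begin{align}
x_1(t)&=x_1(0)\cos\Lambda t+\frac{p_1(0)}{\Lambda}\sin\Lambda t-\frac1\Lambda\int_0^t\sin[\Lambda(t-t')]f(t')\,dt',\nonumber\\
p_1(t)&=-\Lambda x_1(0)\sin\Lambda t+p_1(0)\cos\Lambda t-\int_0^t\cos[\Lambda(t-t')]f(t')\,dt'.
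\end{align}
By Gronwall's inequality, all positions remain bounded on $[0,\tau]$, uniformly in $\Lambda$. As $\Lambda\to\infty$, the integrals and the changes of the other modes thus vanish, while $-\Lambda\sin\Lambda\tau\to s$. The propagator tends to the kick $p_1\mapsto p_1+sx_1$, which is $e^{-sx_1^2/2}$. Hence $x_1^2\in\fh$.

\emph{One mode.}
We claim that if $x_j^2\in\fh$, then $\fh$ contains all quadratic forms in $x_j,p_j$. The substitution $p_j\mapsto p_j+ax_j$ turns $H$ into $H+ax_jp_j+a^2x_j^2/2$. Rule (\ref{rule}), with $\tau=1/|a|$, $h_n=-|a|x_j^2/2$ and $a\to\pm\infty$, gives $x_jp_j\in\fh$. The squeezing $(x_j,p_j)\mapsto(x_j/a,ap_j)$ is then available, and the rule with $\tau=a^{-2}$ gives $p_j^2\in\mathcal W$. The form $x_j^2+p_j^2\in\mathcal W$ has a periodic flow, so it belongs to $\fh$. Therefore $p_j^2\in\fh$.

\emph{All modes.}
Orthonormalizing $e_1,Ke_1,\dots,K^{N-1}e_1$ gives coordinates in which $x_1$ is unchanged and $K$ is tridiagonal, with all $K_{n,n+1}\neq0$. We use these coordinates in this paragraph. Suppose that $\fh$ contains all quadratic forms in modes $1,\dots,n$, with $n<N$. Substitute $(x_n,p_n)\mapsto(ax_n,p_n/a)$ in $H$, take $\tau=1/|a|$, and let $h_n$ cancel all terms that involve only modes $1,\dots,n$. As $a\to\pm\infty$, what remains tends to $\pm K_{n,n+1}x_nx_{n+1}$, so $x_nx_{n+1}\in\fh$.

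A rotation of mode $n$ gives $p_nx_{n+1}\in\fh$. The Poisson bracket of these two forms is $x_{n+1}^2$, so $\fh$ contains all forms in mode $n+1$. Conjugating $x_nx_{n+1}$ by $\Sp(2n,\mathbb R)\times\Sp(2,\mathbb R)$ yields every product of a linear form in the first $n$ modes with a linear form in mode $n+1$. By induction $\fh$ is the full algebra. Since $\Sp$ is connected, $Z=\Sp$.

\emph{Exact and smooth pulses.}
Let $\mathcal Q(T)$ be the set of propagators $S_T$ of smooth controls $u\geq0$ with compact support in $(0,T)$. This set is dense. To approximate $S$, first approximate $e^{-TH}S\in Z$ in a time $\tau\to0$, then evolve freely for a time $T-\tau$. Finally smooth the control, using the continuity of the propagator in the $L^1$ norm of $u$.

The set $\mathcal Q(T)$ also has an interior point. Put $c_t=S_t^\T c$ and $t_k=kT/(d+1)$. The group $\Sp$ acts transitively on nonzero vectors. By density, we can thus concatenate pulses so that each $c_{t_k}$, $k=1,\dots,d$, is as close to $w_k$ as we wish. The matrices $c_{t_k}c_{t_k}^\T$ then form a basis. They still do after adding to $u$ a small smooth function that makes every $u_{t_k}$ positive. The first variation of the propagator is
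\begin{equation}
S_T^{-1}\delta S_T=\int_0^T\delta u_t\,Jc_tc_t^\T\,dt .
\end{equation}
The amplitudes of $d$ narrow bumps centered at the $t_k$ therefore define a map from a neighborhood of $0\in\mathbb R^d$ to $\Sp$ with invertible differential. Small amplitudes preserve $u\geq0$. By the inverse function theorem, $\mathcal Q(T)$ contains a nonempty open set $\mathcal O$.

For any $S$, the open set $\mathcal O^{-1}S$ meets the dense set $\mathcal Q(T)$. Hence $S\in\mathcal Q(T)\mathcal Q(T)\subset\mathcal Q(2T)$. As $T$ is arbitrary, the first claim follows.

\emph{Bounded pulses.}
All propagators lie in the Lie subgroup generated by $H$ and $x_1^2$, so these two forms generate the full algebra. The same is then true of $H$ and $H+u_{\max}x_1^2/2$. Both are positive definite, so their flows are quasiperiodic, and evolutions for negative times are limits of evolutions for positive times \cite{Genoni12}. The semigroup generated by the two flows is thus dense in $\Sp$. It has nonempty interior, by the theorem that a system whose generators span the full Lie algebra has a reachable set with nonempty interior \cite{Jurdjevic72,Sachkov}. The factorization used above shows that this semigroup is all of $\Sp$. \hfill$\square$

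\section{Exact preparation of the target state\label{appB}}

We prove parts (a) and (b) of Theorem 1. A \emph{gate} is a symplectic map realized by the Lemma, with $\gamma=F=0$. A \emph{window} is an interval of fixed length $\tau$ in which $u=0$. Let $M_t=e^{tA_0}$ and $m_t=c^\T M_tc$. Since $m_0=1$, we can fix a smooth $\varphi\geq0$ with compact support in $(0,\tau)$ and $2\int\varphi m_t^2dt=1$.

\emph{Measurement blocks.}
Let $\Sigma_a$ be the squeezing $(x_1,p_1)\mapsto(ax_1,p_1/a)$, so that $\Sigma_a/a\to cc^\T$ as $a\to\infty$. For $v\neq0$, fix $R_v\in\Sp$ with $R_v^\T c=v$. The block $(v,\kappa)$ consists of the gate $S=\Sigma_aR_v$, a window with $\gamma_t=\kappa a^{-2}\varphi(t)$, and the gate $(M_\tau S)^{-1}$.

In the window, write $V=M_tS\tilde VS^\T M_t^\T$. The initial and final values of $\tilde V$ are the covariances before and after the block. Using $g^{-1}J=Jg^\T$ for $g\in\Sp$, Eq.~(\ref{ric}) becomes
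\begin{equation}\label{block}
\dot{\tilde V}=2\kappa\varphi\,\big(Jv_tv_t^\T J^\T-4\eta\tilde Vv_tv_t^\T\tilde V\big),\qquad v_t=a^{-1}S^\T M_t^\T c .
\end{equation}
As $a\to\infty$, $v_t\to m_tv$ uniformly on $[0,\tau]$. Solutions depend continuously on the coefficients and the initial data, so the action of the block converges to the flow
\begin{equation}\label{limit}
\frac{dV}{d\kappa}=Jvv^\T J^\T-4\eta Vvv^\T V .
\end{equation}

\emph{Stage 1: lowering the occupations.}
A gate brings $V_0$ to $\mathrm{diag}(\nu^0,\nu^0)$. For each $j$ we apply a block in which $v$ is the unit vector along $x_j$. The limiting flow (\ref{limit}) affects only mode $j$, and keeps its covariance diagonal. The two variances become $\nu_j^0/(1+4\eta\kappa_j\nu_j^0)$ and $\nu_j^0+\kappa_j$, with product
\begin{equation}
(\nu_j')^2=\frac{\nu_j^0(\nu_j^0+\kappa_j)}{1+4\eta\kappa_j\nu_j^0}.
\end{equation}
We have $\nu_j'=\nu_j^0$ at $\kappa_j=0$, and $\nu_j'\to\nu_*$ as $\kappa_j\to\infty$. By condition (\ref{cond}), we can fix finite $\kappa_j\geq0$ with $\nu_j'<\nu_j^f$ for all $j$. For $\eta=0$ we take all $\kappa_j=0$. A squeezing gate, independent of $a$, then equalizes the two limiting variances of each mode. The resulting covariance $V^{(a)}$ is deterministic and satisfies
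\begin{equation}
V^{(a)}\xrightarrow[a\to\infty]{}D'=\mathrm{diag}(\nu',\nu')<D_f=\mathrm{diag}(\nu^f,\nu^f).
\end{equation}

\emph{Stage 2: removing the mean.}
The mean $\mu'$ is now known from the record, and vanishes if $\eta=0$. In a window with $\gamma=0$ we apply
\begin{equation}
F_t=-\varphi(t)\,b^\T(M_t^{-1})^\T\mathcal G^{-1}\mu',\qquad
\mathcal G=\int_0^\tau\varphi\,M_t^{-1}bb^\T(M_t^{-1})^\T dt .
\end{equation}
The matrix $\mathcal G$ is positive definite by the Kalman condition and the analyticity of $M_t$. By Eq.~(\ref{mean}), the final mean is $M_\tau(\mu'+\int M_t^{-1}bF_tdt)=0$. After the gate $M_\tau^{-1}$, every run is in the Gaussian state with zero mean and covariance $V^{(a)}$.

\emph{Stage 3: adding the missing covariance.}
From now on the record is ignored. The averaged state then obeys the equations with $\eta=0$. By Eq.~(\ref{block}), a block $(v,\kappa)$ adds exactly $\kappa Y_a(v)$ to its covariance, where
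\begin{equation}
Y_a(v)=2\int_0^\tau\varphi\,Jv_tv_t^\T J^\T dt\xrightarrow[a\to\infty]{}Jvv^\T J^\T .
\end{equation}
Put $\Delta=D_f-D'>0$ and $B=\sum_kw_kw_k^\T>0$, and define $v^{(k)}$ by $Jv^{(k)}=\Delta^{1/2}B^{-1/2}w_k$. The limits of the $d$ matrices $Y_a(v^{(k)})$ form a basis, and their sum is $\Delta$. For large $a$, the linear system
\begin{equation}
\sum_{k=1}^d\kappa^{(k)}Y_a(v^{(k)})=D_f-V^{(a)}
\end{equation}
therefore has a unique solution, and each $\kappa^{(k)}\to1$ as $a\to\infty$. In particular, all $\kappa^{(k)}$ are positive for large $a$. These $d$ blocks produce exactly $D_f$ at finite $a$, and a last gate maps $D_f$ to $V_f$.

\emph{Duration and strength.}
There are at most $N+1+d$ windows, and $\gamma_t=O(a^{-2})$ in all of them. To prove (a), choose $\tau=t_f/[2(N+1+d)]$, then take $a$ large enough that $\gamma_t\leq\gm$. The gates are realized in the remaining time by the first part of the Lemma.

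To prove (b), take $\tau=1$ and $a=2^n$. Each gate is a product of matrices independent of $n$ and at most one factor $\Sigma_2^{\pm n}$. By the second part of the Lemma, the total duration is $O(n)$, while the peak rate is $O(4^{-n})$. \hfill$\square$

\section{Bound on the symplectic spectrum for arbitrary feedback\label{appC}}

We prove Theorem 1(c).

\emph{Reduction to one trajectory.}
For any $\xi$, the distribution of $\xi^\T\hat r$ in the prepared state is a mixture of normal distributions. Equating moment generating functions gives, for all real $q$,
\begin{equation}
\E\exp\!\big(q\,\xi^\T\mu_{t_f}+\tfrac12q^2\xi^\T V_{t_f}\xi\big)=\exp\!\big(\tfrac12q^2\xi^\T V_f\xi\big).
\end{equation}
Averaging over $\pm q$ and using $\cosh\geq1$, we find $\E\exp[\frac12q^2\xi^\T(V_{t_f}-V_f)\xi]\leq1$. Letting $q\to\infty$ for each rational $\xi$ shows that
\begin{equation}\label{order}
V_{t_f}\leq V_f\quad\text{almost surely}.
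\end{equation}

For $\zeta>0$, the Hermitian matrix $X=V+i\zeta J$ is congruent, by Williamson's theorem, to a matrix with eigenvalues $\nu_j\pm\zeta$. Its numbers of negative and of nonpositive eigenvalues are thus
\begin{equation}
n_-(X)=\#\{j:\nu_j<\zeta\},\qquad n_{\leq}(X)=\#\{j:\nu_j\leq\zeta\}.
\end{equation}
Neither number increases when a positive semidefinite matrix is added. This is a known proof \cite{Rubin26} that the ordered $\nu_j$ are monotone in $V$ \cite{Bhatia15}. By Eq.~(\ref{order}), $\nu_j^f\geq\nu_j(V_{t_f})$ almost surely. It is therefore enough to bound $\nu_j(V_{t_f})$ along a single trajectory, on which $u_t$ and $\gamma_t$ are given bounded functions.

\emph{Evolution of $X$.}
Let $L=A_u-8\eta\gamma_tVcc^\T$. Using $A_uJ+JA_u^\T=0$ and $(iJ)cc^\T(iJ)=bb^\T$, we can rewrite Eq.~(\ref{ric}) as
\begin{equation}\label{Xeq}
\dot X=LX+XL^\T+Q_t,\qquad Q_t=2\gamma_t(1-4\eta\zeta^2)\,bb^\T+8\eta\gamma_t\,Xcc^\T X .
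\end{equation}
For $\zeta\leq\nu_*$ we have $Q_t\geq0$. If $\Phi_t$ is the real fundamental matrix of $L$, then
\begin{equation}
X_{t_f}=\Phi_{t_f}(X_0+P)\Phi_{t_f}^\T,\qquad P=\int_0^{t_f}\Phi_t^{-1}Q_t(\Phi_t^{-1})^\T dt\geq0 .
\end{equation}
Take $\zeta=\min(\nu_j^0,\nu_*)$. Then $n_-(X_{t_f})\leq n_-(X_0)\leq j-1$, which means $\nu_j(V_{t_f})\geq\zeta$. If $\nu_j^0>\nu_*$, we also have $n_\leq(X_{t_f})\leq n_\leq(X_0)\leq j-1$, so the inequality is strict.

\emph{Strictness for $\nu_j^0<\nu_*$.}
Now $\zeta=\nu_j^0$ and $1-4\eta\zeta^2>0$. Unless $\gamma$ vanishes almost everywhere with probability one, we can pick a trajectory that satisfies (\ref{order}) and has $\gamma_t>0$ on a set $\mathcal T$ of positive measure. We claim that $P>0$ on this trajectory.

Suppose $\psi^\dagger P\psi=0$, and put $\psi_t=(\Phi_t^{-1})^\T\psi$. Almost everywhere on $\mathcal T$ we have $b^\T\psi_t=0$ and $\eta c^\T X\psi_t=0$. Since $c^\T J=b^\T$, also $\eta c^\T V\psi_t=0$. Thus, almost everywhere on $\mathcal T$,
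\begin{equation}
\dot\psi_t=-L^\T\psi_t=-A_0^\T\psi_t+u_t\,c\,b^\T\psi_t+8\eta\gamma_t\,cc^\T V\psi_t=-A_0^\T\psi_t .
\end{equation}
An absolutely continuous function that vanishes on a set has zero derivative almost everywhere on that set. By induction, $(A_0^kb)^\T\psi_t=0$ almost everywhere on $\mathcal T$, for all $k$. The Kalman condition gives $\psi=0$, proving the claim.

Adding $P>0$ raises every eigenvalue strictly. Hence $n_\leq(X_{t_f})\leq n_-(X_0)\leq j-1$, that is, $\nu_j(V_{t_f})>\nu_j^0$. \hfill$\square$

\section{Least peak dephasing strength\label{appD}}

We prove Theorem 2. Here $N=1$, $S_{t,t'}$ is the propagator from $t'$ to $t$, and the constants $C,C_0,C_1,C_2$ do not depend on $t_f$.

\emph{Fastest parametric growth.}
This exponent can be obtained from the general results of Ref.~\cite{Motta25}. We derive it directly because we need uniform constants. For a solution of $\ddot y+\omega_t^2y=0$, put $(y,\dot y)=\varrho(\sin\theta,\cos\theta)$ and $z=\cot\theta$. Then $\dot\theta=\cos^2\theta+\omega_t^2\sin^2\theta>0$ and $\dot\varrho/\varrho=(1-\omega_t^2)\sin\theta\cos\theta$. For any $\lambda>0$ it follows that
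\begin{equation}
\frac{d}{d\theta}(\ln\varrho-\lambda t)=-z+\frac{(1+z^2)(z-\lambda)}{z^2+\omega_t^2}.
\end{equation}
The right side is largest for $\omega_t=\omega_-$ when $z>\lambda$, and for $\omega_t=\omega_+$ when $z<\lambda$. Its maximum is a bounded $\pi$-periodic function of $\theta$, whose integral over a period is
\begin{equation}
\lim_{R\to\infty}\left[\int_\lambda^R\frac{(z-\lambda)\,dz}{z^2+\omega_-^2}+\int_{-R}^\lambda\frac{(z-\lambda)\,dz}{z^2+\omega_+^2}\right]
=\frac12\ln\frac{\lambda^2+\omega_+^2}{\lambda^2+\omega_-^2}-\lambda(\tau_-+\tau_+).
\end{equation}
This expression is positive as $\lambda\to0$ and has derivative $-(\tau_-+\tau_+)\leq-\pi/\omega_+$. It has a unique zero, which is the $\lambda$ of Eq.~(\ref{lambda}).

For this $\lambda$, the increase of $\ln\varrho-\lambda t$ over any interval is bounded uniformly over all controls and solutions. Since $\|S^{-1}\|=\|S\|$ for $2\times2$ symplectic matrices,
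\begin{equation}\label{growth}
\|S_{t,t'}\|\leq C_0e^{\lambda|t-t'|}
\end{equation}
for every admissible $\omega_t$. Conversely, applying the maximizing choice along the solution with $\theta_0=0$ keeps $|\ln\varrho-\lambda t|$ bounded. As $\dot z=-(z^2+\omega_t^2)$, this choice is the periodic control with the dwell times (\ref{taus}). It has $\|S_{t,0}\|\geq e^{\lambda t}/C_0$, after enlarging $C_0$ if necessary.

\emph{Comparison with the unitary evolution.}
Define $s_t=\int_0^t\gamma_{t'}V_{xx}\,dt'$. By Eq.~(\ref{det}), $d\nu^2/ds=2(1-4\eta\nu^2)$. Thus $\nu$ is a fixed monotone function of $s$, and it equals $\nu_f$ at
\begin{equation}
s_f=\frac{\nu_f^2-\nu_0^2}{2}\quad\text{(heating)},\qquad
s_f=\frac1{8\eta}\ln\frac{4\eta\nu_0^2-1}{4\eta\nu_f^2-1}\quad\text{(cooling)}.
\end{equation}
The Cauchy--Schwarz inequality gives $Vcc^\T V\leq V_{xx}V$ and $bb^\T\leq(b^\T V^{-1}b)V=V_{xx}V/\nu^2\leq4V_{xx}V$. The last two terms of Eq.~(\ref{ric}) therefore sum to a matrix between $-8\dot sV$ and $8\dot sV$. Integrating in the interaction picture, we obtain for $t'\leq t$
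\begin{equation}\label{sandwich}
e^{-8(s_t-s_{t'})}S_{t,t'}V_{t'}S_{t,t'}^\T\ \leq\ V_t\ \leq\ e^{8(s_t-s_{t'})}S_{t,t'}V_{t'}S_{t,t'}^\T .
\end{equation}

\emph{Lower bound.}
Almost every trajectory of a successful protocol has $V_{t_f}\leq V_f$ and $s_{t_f}\geq s_f$. For heating this holds because $V_{t_f}=V_f$, and for cooling it follows from Eq.~(\ref{order}). Put $\bar s_t=s_{t_f}-s_t$ and $C_1=C_0^2\max(\|V_0\|,\|V_f\|)$. Applying Eqs.~(\ref{growth}) and (\ref{sandwich}) from the initial and from the final time gives
\begin{equation}
\dot s_t\leq\gm C_1e^{8s_t}e^{2\lambda t},\qquad
-\dot{\bar s}_t\leq\gm C_1e^{8\bar s_t}e^{2\lambda(t_f-t)} .
\end{equation}
Integrate the first inequality over $[0,t_f/2]$ and the second over $[t_f/2,t_f]$. Both $1-e^{-8s_{t_f/2}}$ and $1-e^{-8\bar s_{t_f/2}}$ are then at most $4\gm C_1e^{\lambda t_f}/\lambda$. One of $s_{t_f/2}$ and $\bar s_{t_f/2}$ is at least $s_f/2$, so
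\begin{equation}
\gm\geq\frac{\lambda\,(1-e^{-4s_f})}{4C_1}\,e^{-\lambda t_f}.
\end{equation}

\emph{Upper bound.}
Let $E(V)=(V_{pp}+\omega_+^2V_{xx})/2$. Unitary evolution at frequency $\omega_+$ is a rotation of the rescaled phase plane. In a time $\pi/\omega_+$ it passes through every covariance matrix with the given values of $E$ and $\det V$. Over this time, $\int V_{xx}dt=\pi E/\omega_+^3$.

Starting from $V_0$ or from $V_f$, the periodic control found above makes $E$ grow at least as fast as a constant times $e^{2\lambda t}$. We can stop it when $E$ first reaches any prescribed larger value, and then hold the frequency at $\omega_+$. Any $V$ with the same determinant and a larger $E$ is thus reached unitarily in a time at most
\begin{equation}\label{steer}
\frac{\ln E(V)}{2\lambda}+C .
\end{equation}
The reflection $p\mapsto-p$ leaves $E$ and $V_f$ invariant. Reversing the control in time therefore takes any $V$ with $\det V=\nu_f^2$ and $E(V)\geq E(V_f)$ to $V_f$, within the same time (\ref{steer}).

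For a large number $\mathcal E$, the protocol has four steps.

(i) Drive $V_0$ unitarily until $E=\mathcal E$.

(ii) Hold the frequency at $\omega_+$ and apply the constant rate
\begin{equation}\label{rate}
\gamma=\frac{s_fe^{8s_f}\omega_+^3}{\pi\mathcal E}
\end{equation}
until $s=s_f$. This takes at most $\pi/\omega_+$. Otherwise $s<s_f$ would hold throughout that time, while Eq.~(\ref{sandwich}) would give $s\geq\gamma e^{-8s_f}\pi\mathcal E/\omega_+^3=s_f$ at its end. After this step $\nu=\nu_f$, and $E$ lies between $e^{-8s_f}\mathcal E$ and $e^{8s_f}\mathcal E$ by Eq.~(\ref{sandwich}).

(iii) Drive the covariance unitarily to $V_f$.

(iv) Hold the frequency at $\omega_f$, for which $V_f$ is stationary, until $t_f$. For cooling, apply the force (\ref{force}) during the first unit of time of this step.

By Eq.~(\ref{steer}), steps (i)--(iii) take at most $\lambda^{-1}\ln\mathcal E+C_2$. For large $t_f$ we may therefore choose $\mathcal E=e^{\lambda(t_f-C_2-1)}$, and Eq.~(\ref{rate}) gives the upper bound in (\ref{cost}).

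Finally, let $t_3$ be the end of step (iii). By Eqs.~(\ref{mean}) and (\ref{sandwich}), the covariance of the random mean at that time is
\begin{equation}
\int_0^{t_3}8\eta\gamma_t\,S_{t_3,t}V_tcc^\T V_tS_{t_3,t}^\T\,dt\ \leq\ \int_0^{s_f}8e^{8(s_f-s)}ds\;V_f=(e^{8s_f}-1)V_f .
\end{equation}
The force is linear in this mean, so its variance is bounded independently of $t_f$. \hfill$\square$

\end{document}
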